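\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wh}{\mathrm{wh}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\cs}{\mathrm{cr}}
\newcommand{\tot}{\mathrm{tot}}

\title{Short proofs of identities for the topological transition polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ellis-Monaghan and Moffatt's formula for the transition polynomial $Q$ of a tensor product of embedded graphs. The linear equations in the formula say that a weighted edge and the graph replacing it have the same three closures, and we show that this alone makes the two interchangeable. The proof applies to every solution of the equations and every value of the variable $t$, including the value $t=-2$ that they left open. We also derive their two other central results, the expansion of $Q$ over $k$-valuations and the relation between the Penrose and ribbon graph polynomials, directly from the definitions.
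\end{abstract}

\section{Introduction}

In this paper we simplify the proofs of the three central theorems in Ellis-Monaghan and Moffatt's study \cite{EMM} of the topological transition polynomial $Q(G)$. The first of these writes $Q(G)$ as a weighted count of edge colourings of a medial graph. The second relates the Penrose polynomial $P(G)$ to the ribbon graph polynomial $R(G)$. The third, which has by far the longest proof and is our main concern, is an analogue of Brylawski's tensor product formula \cite{Bry}. No result of \cite{EMM} is assumed.

A tensor product $G\otimes_\varphi H$ has a copy of $H-e$ in place of each edge of $G$. The formula states that
\[
Q(G\otimes_\varphi H;(\alpha,\beta,\gamma),t)=Q(G;(\kappa,\lambda,\mu),t),
\]
where $\kappa,\lambda,\mu$ solve three linear equations whose right-hand sides are $Q(H-e)$, $Q(H/e)$ and $Q(H^{\tau(e)}/e)$. The proof in \cite{EMM} constructs these weights. It partitions the states of the whole product, sorts their curves into two kinds, splits each of the three right-hand sides into three parts, and finds relations among the nine parts. The formula has since been recovered from two more general results. Moffatt, Noble and Thompson \cite{MNT} obtain it from a formula for tight multimatroids, using the rank function of a 2-sum and the correspondence between ribbon graphs and 3-matroids. Moffatt and Thompson \cite{MT} obtain it from a formula for graphs in pseudo-surfaces. These papers also relax the restriction on loops in \cite{EMM}. For earlier formulas for $R(G)$, see Huggett and Moffatt \cite{HM}.

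Our proof (Theorem~\ref{t.tensor}) needs no auxiliary structure, and it neither constructs the weights nor decomposes any polynomial of $H$. We fix the state \emph{outside} one edge of $G$. What remains to be summed is then the left-hand side of one of the three equations if the edge is kept, and the right-hand side of the same equation if the edge is replaced. Since the equations are never solved, it does not matter whether they are singular. In particular the formula holds at $t=-2$, where it takes a simple closed form (Corollary~\ref{c.minus2}).

Several ideas here are borrowed. Passing to a tensor product through successive 2-sums, with edge-dependent weights, follows \cite{MNT,MT}. Comparing two pieces of a diagram through their closures is familiar from the skein theory that grew out of Conway's work \cite{Con}, and from the connection matrices of Freedman, Lov\'asz and Schrijver \cite{FLS}. Our contribution is the observation that this comparison is the entire proof.

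The other two theorems are treated first. The colouring expansion (Theorem~\ref{t.val}) is proved in \cite{EMM}, and generalised in \cite{EKM}, by induction with deletion and contraction. We use a single exchange of summations instead. This is the standard device, going back to Penrose \cite{Pen}, of reading a closed curve as a sum over colours, and we claim no novelty for it. The relation between $P$ and $R$ (Theorem~\ref{t.PR}) is deduced in \cite{EMM} from two specialisations of $Q$ and two duality identities. We check that its two sides agree term by term.

\section{Embedded graphs and their states}\label{s.not}

This section contains only definitions, arranged so that everything takes place at the four corners of an edge. They agree with those of \cite{EMM}.

\subsection{Corners and pairings}

We regard an embedded graph $G$ as a ribbon graph, so that its vertices and edges are discs, and each edge is attached to the vertices along two arcs. Orienting the boundary of an edge $e$ turns these arcs into arrows $a\to b$ and $c\to d$. The vertex boundaries, marked with these arrows, form the \emph{arrow presentation} of $G$ (see \cite{Ch}). We call $a,b,c,d$ the \emph{corners} of $e$. They have three \emph{pairings}, called white, black and crossing:
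\[
\wh=\{ad,\,bc\},\qquad \bl=\{ab,\,cd\},\qquad \cs=\{ac,\,bd\}.
\]
Thus $\wh$ follows the free sides of $e$, $\bl$ follows its attaching arcs, and $\cs$ pairs opposite corners. To \emph{impose} a pairing is to join each of its two pairs by a new arc, the new arcs being disjoint.

Let $\Gamma(G)$ be what is left of the arrow presentation when the interiors of all arrows are removed. It consists of arcs whose ends are the corners, together with one circle for each isolated vertex.

\subsection{Minors and duals}

The \emph{partial Petrial} $G^{\tau(A)}$ is formed by reversing one arrow of each edge in $A\subseteq E(G)$. This gives the edge a half-twist, and so exchanges its white and crossing pairings. The \emph{Petrie dual} is $G^\times=G^{\tau(E(G))}$. The \emph{geometric dual} $G^*$ has the same edge discs as $G$, and its vertices are discs capping the boundary components of $G$. Hence $\Gamma(G^*)=\Gamma(G)$, with the white and black pairings exchanged at every edge.

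Given a distinguished edge $e$ of $H$ and a pairing $p$ of its corners, let $H_p$ be the arrow presentation obtained by removing the interiors of the two arrows of $e$ and imposing $p$. Deletion restores the arcs under the arrows, and contraction joins the tip of each arrow to the tail of the other. So, by definition,
\begin{equation}\label{e.minors}
H_{\bl}=H-e,\qquad H_{\wh}=H/e,\qquad H_{\cs}=H^{\tau(e)}/e .
\end{equation}

\subsection{Medial graphs and the transition polynomial}

Identifying the four corners of each edge $e$ to a point $v_e$ turns $\Gamma(G)$ into the \emph{medial graph} $G_m$. The arcs of $\Gamma(G)$ become its edges and the circles become its free loops. The three pairings at $e$ are the white smoothing, the black smoothing and the crossing at $v_e$.

A \emph{state} $s$ of $G$ is a choice of a pairing $s(e)$ at each edge $e$. Imposing these pairings on $\Gamma(G)$ gives a collection of closed curves, whose number we denote by $\ell(s)$.

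\begin{definition}[\cite{EMMa,Ja}]
Give each edge $e$ of $G$ a triple of complex weights $\omega_e=(\omega_e(\wh),\omega_e(\bl),\omega_e(\cs))$. The \emph{topological transition polynomial} is
\[
Q(G;\omega,t)=\sum_{s}\;t^{\ell(s)}\prod_{e\in E(G)}\omega_e(s(e)),
\]
the sum being over all states. We write $Q(G;(\alpha,\beta,\gamma),t)$ when every edge has the triple $(\alpha,\beta,\gamma)$.
\end{definition}

\section{Colourings and duality}

\subsection{Counting $k$-valuations}

Colour the edges and free loops of $G_m$ from $\{1,\dots,k\}$, so that each corner receives the colour of its arc in $\Gamma(G)$. The colouring $\phi$ is a \emph{$k$-valuation} if every colour occurs an even number of times among the four corners of each edge $e$. In that case either all four corners have one colour, and $v_e$ is called \emph{total}, or the colours split them into two pairs, and $v_e$ is called \emph{white}, \emph{black} or \emph{crossing} after this pairing. Let $\tot(\phi)$, $\wh(\phi)$, $\bl(\phi)$ and $\cs(\phi)$ count the vertices of the four types.

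\begin{theorem}[\cite{EMM}]\label{t.val}
For every embedded graph $G$ and every $k\in\mathbb N$,
\[
Q(G;(\alpha,\beta,\gamma),k)=\sum_{\phi}(\alpha+\beta+\gamma)^{\tot(\phi)}\alpha^{\wh(\phi)}\beta^{\bl(\phi)}\gamma^{\cs(\phi)},
\]
where $\phi$ runs over the $k$-valuations of $G_m$.
\end{theorem}

\begin{proof}
Say that a pairing \emph{fits} a colouring if paired corners have equal colours. The colourings fitted by all the pairings of a state $s$ are those that are constant on its curves, so there are $k^{\ell(s)}$ of them. Exchanging the sums over states and colourings gives
\[
Q(G;\omega,k)=\sum_{\text{colourings }\phi}\ \prod_{e\in E(G)}\ \sum_{p\text{ fits }\phi\text{ at }e}\omega_e(p).
\]
If a colour occurs an odd number of times at $e$, the inner sum is empty. Otherwise it equals $\alpha+\beta+\gamma$, $\alpha$, $\beta$ or $\gamma$, according as $v_e$ is total, white, black or crossing.
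\end{proof}

\subsection{The Penrose and ribbon graph polynomials}

Write $c(G)$ and $f(G)$ for the numbers of components and of boundary components of $G$, and put $r(G)=|V(G)|-c(G)$ and $n(G)=|E(G)|-r(G)$. With a set $A$ of edges as argument, these refer to the spanning subgraph with edge set $A$. The Penrose polynomial \cite{EMMb} and the ribbon graph polynomial \cite{BR} are
\begin{align*}
P(G;t)&=\sum_{A\subseteq E(G)}(-1)^{|A|}\,t^{f(G^{\tau(A)})},\\
R(G;x,y,z)&=\sum_{A\subseteq E(G)}(x-1)^{r(G)-r(A)}\,y^{n(A)}\,z^{c(A)-f(A)+n(A)}.
\end{align*}

\begin{theorem}[\cite{EMM}]\label{t.PR}
For every embedded graph $G$,
\[
P(G^*;t)=t^{c(G^\times)}(-1)^{r(G^\times)}R(G^\times;1-t,-t,1/t).
\]
\end{theorem}

\begin{proof}
In any ribbon graph $r+c=|V|$ and $r+n=|E|$. The term indexed by $A$ on the right is therefore
\[
t^{c(G^\times)}(-1)^{r(G^\times)}(-t)^{r(G^\times)-r(A)+n(A)}\,t^{f(A)-c(A)-n(A)}=(-1)^{|A|}\,t^{f(A)},
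\]
with $f(A)$ computed in $G^\times$. The boundary of this spanning subgraph of $G^\times$ and the boundary of $(G^*)^{\tau(A)}$ both arise from $\Gamma(G)$ by imposing the crossing pairing of $G$ on $A$ and its black pairing elsewhere. So the terms indexed by $A$ on the two sides are equal.
\end{proof}

\section{The transition polynomial of a tensor product}

\subsection{Replacing an edge}

Let $g$ be an edge of $G$ and $e$ an edge of $H$. An \emph{identifying map} is a homeomorphism from $g$ to $e$ that takes attaching arcs to attaching arcs. It matches the corners of $g$ with those of $e$, and respects the names of the three pairings.

\begin{definition}
The \emph{2-sum} $G\oplus H$ along an identifying map is formed from the two arrow presentations by removing the interiors of the arrows of $g$ and $e$, and identifying matched corners. Given a family $\varphi$ of identifying maps, one for each edge of $G$, the \emph{tensor product} $G\otimes_\varphi H$ is the result of taking a 2-sum with a new copy of $H$ at each edge of $G$ in turn.
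\end{definition}

When $e$ is not a loop this is the tensor product of \cite{EMM}. There the vertex discs are glued along the attaching arcs, which has exactly the effect just described on their boundaries. As in \cite{MT}, working with arrow presentations lets us allow loops too.

We come to the main theorem. In \cite{EMM} it is stated for a non-loop edge $e$ and for $t\notin\{0,1,-2\}$.

\begin{theorem}\label{t.tensor}
Let $G$ and $H$ be embedded graphs, $e$ an edge of $H$, and $\varphi$ a family of identifying maps. Let $\alpha,\beta,\gamma,t\in\mathbb C$, and suppose that $\kappa,\lambda,\mu$ satisfy
\begin{equation}\label{e.system}
\begin{aligned}
t\kappa+t^2\lambda+t\mu&=Q(H-e;(\alpha,\beta,\gamma),t),\\
t^2\kappa+t\lambda+t\mu&=Q(H/e;(\alpha,\beta,\gamma),t),\\
t\kappa+t\lambda+t^2\mu&=Q(H^{\tau(e)}/e;(\alpha,\beta,\gamma),t).
\end{aligned}
\end{equation}
Then
\[
Q(G\otimes_\varphi H;(\alpha,\beta,\gamma),t)=Q(G;(\kappa,\lambda,\mu),t).
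\]
If $t\notin\{0,1,-2\}$, then \eqref{e.system} has exactly one solution.
\end{theorem}

\begin{proof}
Two pairings $p,q$ of four points together form two closed curves if $p=q$, and one otherwise. Put $\langle p,q\rangle=t^2$ and $\langle p,q\rangle=t$ in these two cases, and put $y=(y_{\wh},y_{\bl},y_{\cs})=(\kappa,\lambda,\mu)$. Give every edge of $H-e$ the triple $(\alpha,\beta,\gamma)$. By \eqref{e.minors}, the system \eqref{e.system} reads
\begin{equation}\label{e.closure}
\sum_q\langle p,q\rangle\,y_q=Q(H_p)\qquad\text{for each pairing }p.
\end{equation}

Let $K$ be any weighted embedded graph in which an edge $g$ has the triple $y$. We claim that $Q(K)=Q(K\oplus H)$, where the 2-sum is along $g$ and $e$, and all other edges keep their weights. Fix a pairing at every edge of $K$ except $g$, and let $w$ be the product of their weights. Imposing them on $\Gamma(K)$ leaves only the four corners of $g$ as loose ends. The result thus consists of some number $m$ of circles, and two arcs that join these corners in some pairing $p$.
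\begin{itemize}
\item In $K$, it remains to choose a pairing $q$ at $g$. These choices contribute $w\,t^m\sum_q\langle p,q\rangle y_q$ to $Q(K)$.
\item In $K\oplus H$, the two arcs impose $p$ on the corners of $e$, so it remains to choose a state of $H_p$. These choices contribute $w\,t^m\,Q(H_p)$ to $Q(K\oplus H)$.
\end{itemize}
The contributions are equal by \eqref{e.closure}, and summing over the fixed pairings proves the claim.

Now give every edge of $G$ the triple $y$, and apply the claim to these edges one after another. This yields the formula. The last assertion holds because the matrix $(\langle p,q\rangle)$ has determinant $t^3(t-1)^2(t+2)$.
\end{proof}

\subsection{The exceptional values of $t$}

The proof of the tensor product formula of \cite{EMM} is now complete. We finish by showing that Theorem~\ref{t.tensor} is not vacuous at the three values excluded there. The solution below is the one built in the course of the proof in \cite{EMM}, and the existence of a polynomial solution also appears in \cite{MNT}.

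\begin{proposition}\label{p.exist}
The system \eqref{e.system} has a solution for every $t\in\mathbb C$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a choice of pairings at the edges of $H$ other than $e$, and let $w(\sigma)$ be the product of their weights. Imposing $\sigma$ on $\Gamma(H)$ gives $m(\sigma)$ circles, and two arcs joining the corners of $e$ in a pairing $q(\sigma)$. Hence $Q(H_p)=\sum_\sigma w(\sigma)t^{m(\sigma)}\langle p,q(\sigma)\rangle$, and so $y_q=\sum_{\sigma:\,q(\sigma)=q}w(\sigma)t^{m(\sigma)}$ satisfies \eqref{e.closure}.
\end{proof}

Because Theorem~\ref{t.tensor} accepts any solution, at $t=-2$ we may choose a more convenient one.

\begin{corollary}\label{c.minus2}
Let $q_1$, $q_2$ and $q_3$ be the values of $Q(\,\cdot\,;(\alpha,\beta,\gamma),-2)$ on $H/e$, $H-e$ and $H^{\tau(e)}/e$, respectively. Then
\[
Q(G\otimes_\varphi H;(\alpha,\beta,\gamma),-2)=6^{-|E(G)|}\,Q(G;(q_1,q_2,q_3),-2).
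\]
\end{corollary}

\begin{proof}
At $t=-2$ the matrix $(\langle p,q\rangle)$ is $6I-2J$, where $J$ is the $3\times3$ matrix of ones. Its columns sum to zero, so Proposition~\ref{p.exist} forces $q_1+q_2+q_3=0$. It follows that $\frac16(q_1,q_2,q_3)$ is a solution of \eqref{e.closure}. Apply Theorem~\ref{t.tensor}, and note that $Q(G)$ is homogeneous of degree $|E(G)|$ in the weights.
\end{proof}

\begin{remark}
A remark following the tensor product formula in \cite[Section~6]{EMM} asserts that the formula fails at $t=-2$, and asks for a substitute. The argument given there takes $\alpha=\beta=\gamma$, observes that the right-hand sides of \eqref{e.system} vanish, and infers that every triple $(\kappa,\lambda,\mu)$ is a solution. However, the kernel of $6I-2J$ consists only of the triples with $\kappa=\lambda=\mu$, so no counterexample arises. By Theorem~\ref{t.tensor} and Proposition~\ref{p.exist}, the formula holds unchanged at $t=-2$, and only the uniqueness of the weights is lost. The resulting freedom to add a constant to all three weights is Penrose's binor identity \cite{Pen}.
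\end{remark}

\end{document}
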